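\documentclass[12pt]{amsart}

\usepackage{amsmath,amsthm,amssymb,amscd}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\cS}{{\mathcal S}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title[Sequence operations and little $n$-cubes]{A direct comparison of
sequence operations with little $n$-cubes.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
McClure and Smith proved that the operad $\cS_n$ of sequence operations of
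complexity at most $n$ is quasi-isomorphic, over the integers, to the singular
chains of the little $n$-cubes operad. We give a short direct proof: an explicit
suboperad of the tensor product of the two operads maps to each factor by a
quasi-isomorphism. The argument needs no complete graph operad, homotopy
colimits or model categories. Its main tool is excision.
\end{abstract}

\maketitle

\section{Introduction.}

The main aim of this paper (see Theorems \ref{big} and \ref{proj}) is a short
proof of the theorem of McClure and Smith \cite[Theorem 3.5]{MS} that their chain
operad $\cS_n$ is quasi-isomorphic to $S_*\cC_n$, the normalized singular chains
of the little $n$-cubes operad. The case $n=2$, combined with the action of
$\cS_2$ on Hochschild cochains, is their solution of Deligne's conjecture. We
attach to each basis element $f$ of $\cS_n$ an open set $U_f$ of configurations of
points, and we pair $f$ with those configurations of cubes whose product lies in
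$U_f$. This gives a suboperad $\cR_n$ of $\cS_n\otimes S_*\cC_n$, with projections
\[
\cS_n\longleftarrow\cR_n\longrightarrow S_*\cC_n .
\]
The first is a quasi-isomorphism because each $U_f$ is contractible. The second
is a quasi-isomorphism because, for each configuration $x$, the $f$ with
$x\in U_f$ span a complex with the homology of a point.

A secondary aim (see Proposition \ref{structure} and Remark \ref{einfty}) is to
rederive, with little calculation, the fact that the sequence operations form an
$E_\infty$ operad $\cS$ acting on cochains \cite[Theorem 2.15]{MS}. Thus no result
of \cite{MS} is assumed. Apart from standard properties of singular chains
(homotopy invariance, excision, and the shuffle and Alexander--Whitney maps),
everything we use is proved here.

The proof in \cite{MS} compares $\cS_n$ with the complete graph operad by means
of a homotopy colimit, and then quotes Berger's theorem \cite{Berger} that the
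latter is equivalent to $\cC_n$. Berger and Fresse \cite{BF} go through the
Barratt--Eccles operad, and there are related arguments in \cite{MS04,BB,BM}. As
far as we know, all of these rest on Berger's theorem, which is itself delicate.
Brun, Fiedorowicz and Vogt \cite{BFV} enlarged the complete graph operad in order
to compare it with cubes, and Beuckelmann and Moerdijk \cite{BM} and Schlichtkrull
\cite{Sch} supplied combinatorial proofs that the enlargement does not change the
homotopy type. The present argument uses neither graph operad.

The paper is arranged as follows. Section \ref{secS} recalls $\cS$ and $\cS_n$,
and Section \ref{secR} constructs $\cR_n$. Section \ref{secproof} shows that the
projections are quasi-isomorphisms. Section \ref{secstructure} verifies the
formulas for the structure of $\cS$; a reader who takes those formulas as the
definition of $\cS$ can omit it.

Several ingredients come from earlier work. The closest is \cite{BM}, which also
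compares operads through an operad of pairs, replaces cubes by their centers, and
argues stalk by stalk (there by means of hypercovers). Studying a relation through
its two projections goes back to Dowker \cite{Dowker}. Our contractible spaces of
cubes are Berger's cells \cite{Berger} with the coordinates taken in reverse
order, and the lexicographic description of a configuration is that of Fox and
Neuwirth \cite{FN}. Lemma \ref{benson} is essentially \cite[Proposition 5.6]{MS},
and its proof uses Benson's contraction \cite[page 147]{Benson}. Lemma
\ref{center} is the usual shrinking argument (compare \cite[Theorem 4.8]{May}).
Section \ref{secstructure} uses Medina-Mardones's factorization of sequence
operations into diagonals and joins \cite{MM}. What we believe to be new is the
operad $\cR_n$ and the direct comparison that it gives.

\section{The chain operads $\cS$ and $\cS_n$.}
\label{secS}

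In this section we recall the definitions from \cite{MS} and record the
properties of $\cS$ that will be needed. Chains $S_*X$ and cochains
$S^*X=\mathrm{Hom}(S_*X,\Z)$ are normalized and integral, the Koszul sign rule is
in force throughout, and operads include arity $0$.

\begin{notation}
Let $f=f(1)\cdots f(m)$ be a word in the letters $1,\ldots,k$. It is
{\it nondegenerate} if every letter occurs and adjacent entries are different. Its
{\it degree} is $m-k$. A {\it subword} is obtained by deleting any set of entries.
If the letter $i$ occurs $r_i+1$ times, put
\[
e_j=r_1+\cdots+r_{f(j)-1}+\#\{j'<j: f(j')=f(j)\}.
\]
A {\it cutting} of a string into $m$ pieces is a list $A_1,\ldots,A_m$ of nonempty
intervals of the string which cover it, each beginning at the position where the
previous one ends. We write $|A|$ for the length of $A$ minus one.
\end{notation}

\begin{definition}
\label{seq}
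For a word $f$ in which every letter occurs, the {\it sequence operation}
$\la f\ra:(S^*X)^{\otimes k}\to S^*X$ is given on a $p$-simplex $\sigma$ by
\[
\la f\ra(x)(\sigma)=(-1)^{m-k}\sum(-1)^{\kappa+\sum_j e_j|A_j|}\,
x\bigl(\sigma(B_1)\otimes\cdots\otimes\sigma(B_k)\bigr).
\]
The sum is over the cuttings $A_1,\ldots,A_m$ of $01\cdots p$. The string $B_i$ is
the concatenation, in order, of the $A_j$ with $f(j)=i$, and $\sigma(B_i)$ is the
simplex with the vertices listed in $B_i$. The integer $\kappa$ is the sum of
$|A_j||A_{j'}|$ over the pairs $j<j'$ with $f(j)>f(j')$. For $k=0$, the empty word
gives the unit cochain.
\end{definition}

Let $\cN$ be the chain operad of all natural operations
$(S^*X)^{\otimes k}\to S^*X$. From now on we write $f$ for $\la f\ra$, and
degenerate words stand for zero. In a composite $f\circ_i g$ we regard the
alphabets of $f$ and $g$ as disjoint, the letters of $g$ taking the place of $i$.

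\begin{proposition}
\label{structure}
The nondegenerate words form a basis of a sub-chain-operad $\cS$ of $\cN$, whose
unit is the word $1$. Moreover:

{\rm(a)} $\partial f=\sum_j(-1)^{e_j}f(1)\cdots\widehat{f(j)}\cdots f(m)$.

{\rm(b)} Up to sign, a permutation acts on a word by relabeling its letters.

{\rm(c)} If $g$ is nonempty, $f\circ_i g$ is a signed sum of the words obtained by
cutting $g$ into $r_i+1$ pieces and substituting these, in order, for the
occurrences of $i$. If $g$ is empty, $f\circ_i g$ is zero for $r_i>0$, and for
$r_i=0$ it is, up to sign, $f$ with $i$ deleted.

{\rm(d)} Sending every word of degree $0$ to $1$ defines a map $\epsilon$ from
$\cS$ to the commutative operad, which is $\Z$ in each arity.
\end{proposition}

The proof is in Section \ref{secstructure}.

\begin{definition}
For distinct letters $a,b$ of $f$, let $f_{ab}$ be the alternating word obtained
by deleting all other letters and then merging each run of equal letters into one.
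The word $f$ has {\it complexity $\leq n$} if every $f_{ab}$ has length at most
$n+1$. For $n\geq1$, the nondegenerate words of complexity $\leq n$ span
$\cS_n(k)\subset\cS(k)$.
\end{definition}

The group $\cS_n(k)$ has finite rank: each adjacent pair of entries of $f$ gives a
change of letter in some $f_{ab}$, so $m-1\leq n\binom k2$.

\begin{lemma}
\label{pairs}
Let $a,b$ be distinct letters of a nondegenerate word $h$.

{\rm(a)} If $h$ occurs in $\partial f$, then $h_{ab}$ is a subword of $f_{ab}$.

{\rm(b)} Suppose that $h$ occurs in $f\circ_i g$, and let $\phi$ send the letters
of $g$ to $i$ and fix the other letters of $h$. If $\phi a=\phi b$, then $h_{ab}$
is a subword of $g_{ab}$. Otherwise $\phi(h_{ab})$ is a subword of
$f_{\phi a,\phi b}$.
\end{lemma}

\begin{proof}
Every alternating subword of $f$ in the letters $a,b$ is a subword of $f_{ab}$,
and deleting or repeating entries creates no new alternating subwords. This proves
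(a). It also proves (b), because the letters of $g$ in $h$ spell $g$ with some
entries repeated, and $\phi(h)$ is $f$ with some entries repeated or deleted.
\end{proof}

In particular, $\cS_n$ is a sub-chain-operad of $\cS$. Here is the theorem of
McClure and Smith.

\begin{theorem}
\label{big}
For every $n\geq1$, the chain operads $\cS_n$ and $S_*\cC_n$ are connected by
quasi-isomorphisms of chain operads over $\Z$.
\end{theorem}

Its proof requires just one homology calculation with words.

\begin{lemma}
\label{benson}
Let $\prec$ be a total order of the letters $1,\ldots,k$. For each pair
$a\prec b$, let $w_{ab}=aba\cdots$ be an alternating word of length at least $2$,
possibly infinite. Let $L\subset\cS(k)$ be the subcomplex spanned by the $f$ such
that $f_{ab}$ is a subword of $w_{ab}$ for all $a\prec b$. Then
$\epsilon:L\to\Z$ is a quasi-isomorphism.
\end{lemma}

\begin{proof}
We use induction on $k$, the case $k=0$ being trivial. Let $a$ be the least letter
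for $\prec$. A basis word of $L$ has type I if it does not begin with $a$, type II
if it begins with $a$ and contains another $a$, and type III otherwise.

The words of type III span a subcomplex $L'$. Removing the initial $a$ identifies
$L'$, with its augmentation, with the corresponding complex on the remaining
letters. (The conditions involving $a$ hold automatically, and the signs $e_j$ are
unchanged because $r_a=0$.) So it suffices to show that $L/L'$ is acyclic.

If $f$ has type I then $af$ lies in $L$. Indeed, prefixing $a$ changes only those
$f_{ab}$ which begin with $b$, and if such a word is a subword of $aba\cdots$ then
so is $af_{ab}$. Thus $f\mapsto af$ is a bijection from type I to type II, and
\[
\partial(af)=\pm f+(\text{words beginning with }a).
\]
It follows that every cycle of $L/L'$ is homologous to a combination of words of
type II, and that such a combination is a cycle only if it is zero.
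\end{proof}

\begin{remark}
\label{einfty}
When all the $w_{ab}$ are infinite, the lemma says that $\cS(k)$ has the homology
of a point. Together with Proposition \ref{structure}, this shows that $\cS$ is an
$E_\infty$ operad acting naturally on cochains.
\end{remark}

\section{The chain operad $\cR_n$.}
\label{secR}

Fix $n\geq1$. Let $I$ be the open interval $(0,1)$, and let $F_k\subset(I^n)^k$ be
the space of $k$-tuples $x=(x_1,\ldots,x_k)$ of distinct points. Coordinates in
$\R^n$ are written as superscripts.

The idea is visible when $k=2$. The words $12,21,121,212,\ldots$ in $\cS_n(2)$
correspond to the cells in the decomposition of $S^{n-1}$ into hemispheres. We
shall pair a word with the configurations for which the direction of $x_2-x_1$
avoids the {\it opposite} closed hemisphere. For larger $k$ we impose this
condition on every pair of letters.

\begin{definition}
\label{satisfy}
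Let $w=aba\cdots$ be an alternating word of length $\ell+1$, where
$1\leq\ell\leq n$. A point $x\in(I^n)^k$ {\it satisfies} $w$ if the vector
$v=x_b-x_a$ has
\[
v^\ell>0\qquad\text{or}\qquad v^s\neq0\ \text{ for some }s>\ell.
\]
For a basis word $f$ of $\cS_n(k)$, let $U_f$ be the set of $x$ which satisfy
$f_{ab}$ for all $a\neq b$. It is an open subset of $F_k$.
\end{definition}

If $x$ satisfies $w$ then $v^s\neq0$ for some $s\geq\ell$, so $x$ also satisfies
every shorter alternating word in $a$ and $b$. Therefore
\begin{equation}
\label{mono}
\text{if $x$ satisfies $w$, it satisfies each alternating subword of $w$}
\end{equation}
(of length at least $2$).

\begin{definition}
A {\it box} in $I^N$ is a product of $N$ nonempty open subintervals of $I$. For an
open set $U\subset I^N$, let $B(U)$ be the space of boxes contained in $U$,
topologized by the endpoints of the intervals.
\end{definition}

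A little $n$-cube is a map $I^n\to I^n$ which is a product of increasing affine
maps. A $k$-tuple $c=(c_1,\ldots,c_k)$ of little cubes is the same thing as a box
$c_1(I^n)\times\cdots\times c_k(I^n)$ in $I^{nk}$, and the cubes are disjoint
exactly when this box lies in $F_k$. So
\[
\cC_n(k)=B(F_k).
\]
The composite $c\circ_i c'$ replaces $c_i$ by the cubes $c_ic'_a$. The shuffle map
makes $S_*\cC_n$ a chain operad, and its augmentation $\epsilon$ is a map to the
commutative operad. Let $\cS_n\otimes S_*\cC_n$ be the aritywise tensor product of
operads.

\begin{definition}
Let
\[
\cR_n(k)=\bigoplus_f f\otimes S_*B(U_f)\ \subset\ \cS_n(k)\otimes S_*\cC_n(k),
\]
where $f$ runs through the basis words of $\cS_n(k)$.
\end{definition}

\begin{proposition}
\label{sub}
$\cR_n$ is a sub-chain-operad of $\cS_n\otimes S_*\cC_n$.
\end{proposition}

\begin{proof}
If $h$ occurs in $\partial f$ then $U_f\subset U_h$, by Lemma \ref{pairs}(a) and
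\eqref{mono}. Hence $\cR_n(k)$ is a subcomplex. Permutations preserve it, since
they relabel letters and cubes in the same way. It contains the unit, since there
are no conditions when $k=1$.

For composition it suffices, by naturality of the shuffle map, to show that
$c\circ_i c'\in B(U_h)$ whenever $c\in B(U_f)$, $c'\in B(U_g)$ and $h$ occurs in
$f\circ_i g$. Let $z$ be a point of the box $c\circ_i c'$, and let $a\neq b$ be
letters of $h$. We apply Lemma \ref{pairs}(b) and \eqref{mono}.

If $\phi a=\phi b$, then $z_a=c_i(y_a)$ and $z_b=c_i(y_b)$ for some point $y$ of
the box $c'$. The coordinates of $z_b-z_a$ have the same signs as those of
$y_b-y_a$. So $z$ satisfies $g_{ab}$, and hence $h_{ab}$.

If $\phi a\neq\phi b$, then $z_a=y_{\phi a}$ and $z_b=y_{\phi b}$ for some point
$y$ of the box $c$. This $y$ satisfies $f_{\phi a,\phi b}$, and hence
$\phi(h_{ab})$. So again $z$ satisfies $h_{ab}$.
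\end{proof}

Theorem \ref{big} is a consequence of the following statement, which is proved in
the next section.

\begin{theorem}
\label{proj}
The maps of chain operads
\[
\cS_n\xleftarrow{\ 1\otimes\epsilon\ }\cR_n
\xrightarrow{\ \epsilon\otimes1\ }S_*\cC_n
\]
are quasi-isomorphisms.
\end{theorem}

\begin{remark}
The usual inclusion $\cC_n\to\cC_{n+1}$, which multiplies each cube by $I$ in the
last coordinate, takes $B(U_f)$ into the corresponding space for $n+1$. So these
quasi-isomorphisms commute strictly with the passage from $n$ to $n+1$.
\end{remark}

\section{Proof of Theorem \ref{proj}.}
\label{secproof}

The operad structure plays no further part, so we fix $k$. We shall meet several
complexes of the form $\bigoplus_b b\otimes M_b$, where $b$ runs through a finite
homogeneous basis of a complex $K$ and the differential is that of a tensor
product. Filtering by the degree of $b$ and using the five lemma, we see:
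\begin{equation}
\label{filter}
\parbox{0.8\textwidth}{a chain map $\bigoplus_b 1\otimes\psi_b$ between two such
complexes is a quasi-isomorphism if every $\psi_b$ is one.}
\end{equation}

The first two lemmas are geometric.

\begin{lemma}
\label{center}
For every open $U\subset I^N$, the map $B(U)\to U$ taking a box to its center is a
homotopy equivalence.
\end{lemma}

\begin{proof}
We may assume $N>0$. Let $\rho(x)>0$ be the distance from $x\in U$ to
$\R^N\setminus U$ in the maximum norm. The box with center $x$ and all half-widths
$\rho(x)$ gives a continuous section. Given any box in $U$ with center $x$, move
each half-width $u$ linearly to $\min(u,\rho(x))$ and then linearly to $\rho(x)$.
The first motion stays inside the given box and the second inside the box given by
the section. So this deforms $B(U)$ onto the section.
\end{proof}

\begin{lemma}
\label{contract}
Each $U_f$ is contractible.
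\end{lemma}

\begin{proof}
Choose $t_1,\ldots,t_k\in I$ so that $t_a<t_b$ whenever the first $a$ in $f$
precedes the first $b$. For $s=1,\ldots,n$ in turn, move the $s$-th coordinate of
every $x_a$ linearly to $t_a$. This ends at a configuration which is independent
of $x$ and lies in $U_f$.

To see that the motion stays in $U_f$, let $f_{ab}=aba\cdots$ have length
$\ell+1$, so that $t_a<t_b$, and put $v=x_b-x_a$. The steps before the $\ell$-th
do not affect the condition in Definition \ref{satisfy}. The $\ell$-th step fixes
the $v^s$ with $s>\ell$, and keeps $v^\ell$ positive if it was positive. From then
on $v^\ell=t_b-t_a>0$.
\end{proof}

Next we fix the configuration and let the word vary.

\begin{lemma}
\label{stalk}
For $x\in F_k$, the words $f$ with $x\in U_f$ span a subcomplex of $\cS_n(k)$ on
which $\epsilon$ is a quasi-isomorphism.
\end{lemma}

\begin{proof}
For $a\neq b$ let $d=d(a,b)\leq n$ be the last coordinate in which $x_a$ and $x_b$
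differ, and put $a\prec b$ if $x_a^d<x_b^d$. This is a lexicographic order, so it
is a total order. Suppose $a\prec b$. By Definition \ref{satisfy}, $x$ satisfies
an alternating word in $a,b$ of length $\ell+1$ exactly when $\ell<d$, or when
$\ell=d$ and the word begins with $a$. These are the alternating subwords of the
word $w_{ab}=aba\cdots$ of length $d+1$. So our subcomplex is the complex $L$ of
Lemma \ref{benson}.
\end{proof}

The last lemma is an elementary form of the principle that exactness can be tested
on stalks.

\begin{lemma}
\label{glue}
Let $K$ be a chain complex with a finite homogeneous basis. Suppose that each
basis element $b$ is assigned an open subset $U_b$ of a space $X$, and that
$U_b\subset U_{b'}$ whenever $b'$ occurs in $\partial b$. For $x\in X$, let $K_x$
be the subcomplex spanned by the $b$ with $x\in U_b$. If every $K_x$ is acyclic,
then so is
\[
K[X]=\bigoplus_b b\otimes S_*U_b\ \subset\ K\otimes S_*X.
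\]
\end{lemma}

\begin{proof}
We use induction on the number of different subcomplexes $K_x$. If there are none
then $X$ is empty. Otherwise choose $x$ with $K_x$ minimal under inclusion, and
let $X'$ be the union of the $U_b$ with $b\notin K_x$. No point $y$ of $X'$ has
$K_y=K_x$, so $K[X']=\bigoplus_b b\otimes S_*(U_b\cap X')$ is acyclic by
induction.

If $y\notin X'$ then $K_y\subset K_x$, and so $K_y=K_x$ by minimality. Hence
$X=U_b\cup X'$ for every basis element $b$ of $K_x$. By excision and
\eqref{filter}, the inclusion
\[
K[X]/K[X']=\bigoplus_{b\in K_x}b\otimes S_*(U_b,U_b\cap X')
\longrightarrow K_x\otimes S_*(X,X')
\]
is a quasi-isomorphism. Its target is acyclic, because $K_x$ is a bounded acyclic
complex of free abelian groups and is therefore contractible. So $K[X]$ is
acyclic.
\end{proof}

\begin{proof}[Proof of Theorem \ref{proj}.]
By Lemmas \ref{center} and \ref{contract}, each $B(U_f)$ is contractible. So
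$1\otimes\epsilon:\cR_n(k)\to\cS_n(k)$ is a quasi-isomorphism by \eqref{filter}.

For the other map, taking centers gives a commutative square
\[
\begin{CD}
\bigoplus_f f\otimes S_*B(U_f) @>{\epsilon\otimes1}>> S_*B(F_k)\\
@VVV @VVV\\
\bigoplus_f f\otimes S_*U_f @>{\epsilon\otimes1}>> S_*F_k
\end{CD}
\]
whose top row is $\cR_n(k)\to S_*\cC_n(k)$. The vertical maps are
quasi-isomorphisms by Lemma \ref{center} and \eqref{filter}. Let $K$ be
$\cS_n(k)$ with one more basis element $o$, of degree $-1$, which is the boundary
of every word of degree $0$. Put $U_o=F_k$. Every $K_x$ is acyclic by Lemma
\ref{stalk}, so $K[F_k]$ is acyclic by Lemma \ref{glue}. But $K[F_k]$ is, up to a
shift, the mapping cone of the bottom map. So the bottom map is a
quasi-isomorphism, and hence so is the top one.
\end{proof}

\section{Proof of Proposition \ref{structure}.}
\label{secstructure}

Let $N$ be the chain complex spanned by the nonempty strings $v_0\cdots v_p$ of
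nonnegative integers, modulo those with two equal adjacent entries. Such a string
has degree $p$, and its boundary is the usual alternating sum of deletions. The
weakly increasing strings in $0,\ldots,p$ span the normalized simplicial chains of
$\Delta^p$.

Let $D_m:N\to N^{\otimes m}$ be the iterated Alexander--Whitney diagonal, that is,
the sum over all cuttings into $m$ pieces. It is a chain map, and the diagonal is
coassociative with counit $D_0=\epsilon$. Define the {\it join}
$J_r:N^{\otimes(r+1)}\to N$, of degree $r$, by signed concatenation:
\[
J_r(a_0\otimes\cdots\otimes a_r)=(-1)^{\sum_t(r-t)|a_t|}\,a_0a_1\cdots a_r .
\]
In $J_r$, and by the Koszul rule in any tensor product of joins, the sign counts
the degree of each input once for every concatenation made to its right.

For a word $f$ in which every letter occurs, put
\[
[f]=(J_{r_1}\otimes\cdots\otimes J_{r_k})\,T_f\,D_m ,
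\]
where $T_f$ sorts the $m$ tensor factors according to the letters $f(j)$, keeping
factors with the same letter in their original order. If $f$ has two equal
adjacent entries then $[f]=0$, because two overlapping pieces are concatenated.

The map $[f]$ preserves weakly increasing strings and commutes with
order-preserving maps of vertices. So it defines a natural map
$S_*X\to(S_*X)^{\otimes k}$, and identities among the $[f]$ on $N$ hold for
singular chains too. After sorting, the piece $A_j$ has $m-k-e_j$ concatenations
to its right. Since $\sum|A_j|=p$, the sign of a cutting in $[f](01\cdots p)$ has
exponent $\kappa+p(m-k)+\sum e_j|A_j|$. Comparison with Definition \ref{seq} shows
that $\la f\ra$ is the transpose $x\mapsto(-1)^{(m-k)|x|}x\circ[f]$.
Transposition respects differentials, permutations and composition, so we may
calculate with the $[f]$.

We need three identities, valid for $r\geq1$, $r\geq0$ and $q\geq1$ respectively:
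\begin{align}
\label{J1}
\partial J_r-(-1)^rJ_r\partial
&=\sum_{t=0}^r(-1)^tJ_{r-1}(1^{\otimes t}\otimes\epsilon\otimes1^{\otimes(r-t)}),\\
\label{J2}
J_r(J_{s_0}\otimes\cdots\otimes J_{s_r})
&=(-1)^{\sum_t(r-t)s_t}J_{r+s_0+\cdots+s_r},\\
\label{J3}
D_qJ_r&=\sum(J_{s_1}\otimes\cdots\otimes J_{s_q})
(D_{q_0}\otimes\cdots\otimes D_{q_r}).
\end{align}
For \eqref{J1}, consider the deletion of an entry of $a_t$ from $a_0\cdots a_r$.
There are $t+\sum_{u<t}|a_u|$ entries before $a_t$. With the resulting sign, the
deletion gives a term of $(-1)^rJ_r\partial$ if $|a_t|>0$, and the $t$-th term on
the right if $|a_t|=0$. Identity \eqref{J2} is associativity of concatenation; the
sign arises because $J_{s_t}$ raises degree by $s_t$.

In \eqref{J3} the sum is over $q_0,\ldots,q_r\geq1$ with $\sum q_t=q+r$. The joins
concatenate the last piece of $a_{t-1}$ with the first piece of $a_t$, for
$1\leq t\leq r$, and this determines the $s_u$. The identity holds because a
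cutting of $a_0\cdots a_r$ into $q$ pieces, with $q_t-1$ of its overlap points in
$a_t$, is the same as a cutting of each $a_t$ into $q_t$ pieces. On both sides the
sign counts $|a_t|$ exactly $r-t$ times.

Now we prove the four parts. In rearranging composites, note that moving
homogeneous maps past one another introduces signs which depend only on the maps,
and not on the chains to which they are applied.

(a) The maps $T_f$, $D_m$ and $J_0=1$ are chain maps. Apply the Leibniz rule and
\eqref{J1} to $J_{r_1}\otimes\cdots\otimes J_{r_k}$. For each position $j$ whose
letter occurs more than once, we get a term in which $\epsilon$ is applied to the
$j$-th piece, with sign $(-1)^{e_j}$. By the counit property, this term is the
operation given by $f$ with its $j$-th entry deleted.

(b) Permuting the outputs of $[f]$ permutes the factors $J_{r_i}$, which gives the
relabeled word up to sign.

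(c) We must apply $[g]$ to the $i$-th output of $[f]$. If $g$ has length $q\geq1$,
replace $D_qJ_{r_i}$ by the right side of \eqref{J3}. The terms correspond to the
cuttings of $g$ into pieces of lengths $q_0,\ldots,q_{r_i}$, and in each term all
diagonals are applied before all joins. Coassociativity combines the diagonals
into one, and \eqref{J2} combines the joins into one for each letter. The pieces
belonging to each letter are still concatenated from left to right. So the term is
$\pm[h]$, where $h$ is the word obtained by substitution. If $g$ is empty then
$[g]=\epsilon$, and the claim follows from the counit property and the fact that
$\epsilon J_r=0$ for $r>0$.

Since $[1]$ is the identity, (a)--(c) show that the words span a sub-chain-operad
of $\cN$.

(d) Evaluating natural operations on a one-point space is a map of chain operads
from $\cN$ to the commutative operad. It sends the words of degree $0$ to $1$ and
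the others to $0$.

Finally, we check linear independence. Words of different lengths have different
degrees, so fix the length $m\geq1$. Apply $[f]$ to the identity simplex of
$\Delta^{2m}$, and consider the terms in which the vertices $2,4,\ldots,2m-2$
appear twice and all others once. There is exactly one, given by the cutting
$A_j=(2j-2,2j-1,2j)$, and it is nonzero if $f$ is nondegenerate. It determines
$f$, because the vertex $2j-1$ lies in tensor factor number $f(j)$. Tensor
products of faces of $\Delta^{2m}$ are detected by cochains, so the $\la f\ra$ are
linearly independent. \qed

\end{document}
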